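# Gaussian extremes with an arbitrary variance function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact asymptotic formula for the tail of the maximum of a Gaussian field with regularly varying correlation, with no assumption on the variance function or on the compact parameter set. We use it to extend the two-dimensional theorems of Dębicki, Hashorva and Liu to all dimensions and arbitrary linear structures, in one formula and without their comparability assumptions. We also prove that, for power-type correlations, every subanalytic variance function gives a tail of the form $Cu^\lambda(\log u)^k\Psi(u)$.

## 1. Introduction

Let $X$ be a centered Gaussian field with continuous paths on a compact metric space $T$. Write $\sigma$ for its standard deviation and $r$ for its correlation, and assume $\max\sigma=1$. We study
$$P(u)=\mathbb P\Big(\max_TX>u\Big),\qquad u\to\infty .$$
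The standard normal tail is denoted by $\Psi$.

**Previous results.** The Pickands–Piterbarg theory [15] treats power-type behaviour of $1-r$ and $1-\sigma$. Dębicki, Hashorva and Liu [5] treated regular variation in dimensions one and two. In dimension two, their model near the unique maximum point $0$ of $\sigma$ is
$$1-r(s,t)\sim\sum_{i=1}^2\gamma_i(|a_i(s-t)|),\qquad 1-\sigma(t)\sim\sum_{j=1}^2v_j(|b_jt|),$$
with linear forms $a_i,b_j$ and regularly varying $\gamma_i,v_j$. They assume that $v_i/\gamma_i$, $\gamma_2/\gamma_1$ and $v_2/v_1$ have limits, and they distinguish six cases, each with subcases. The main later advances are the following.

* Liu [12] allowed the variance to be maximal on a smooth plane curve.
* Hashorva, Kobelkov, Piterbarg and Rodionov [9, 10, 16] removed the regular variation of $1-\sigma$. They require the variance loss, rescaled at the correlation scale, to have a limit. Its set of maximum points is a point or a smooth submanifold.
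* Bai, Dębicki and Liu [1] treated mixed regimes in any dimension, including some correlations that are not locally stationary. Variance and correlation must scale as powers in the same coordinates, and the variance loss must be a sum over three groups of coordinates.
* Novikov [14] recently treated $1-\sigma\sim t_1^\beta+t_2^\beta+(t_1t_2)^a$ with $1-r\sim|s_1-t_1|^\alpha+|s_2-t_2|^\alpha$ and $\alpha<\beta$. He found a regime with an extra factor $\log u$.

**What is new.**

1. Theorem 1 gives the exact asymptotics, and a geometric formula for its order, with no hypothesis on $\sigma$, its set of maximum points, or the shape of $T$.
2. Theorem 2 solves the model of [5] in every dimension, for any number of terms and arbitrary linear maps. No ratio is assumed to converge.
3. Theorem 3 shows that the power-times-logarithm form found by Novikov for one family holds for all subanalytic variances and domains, and identifies the exponents.

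The constants are of Pickands–Piterbarg type and are not evaluated in closed form. The proofs replace the double-sum method by a theorem of Lifshits [11] and two estimates that are uniform over all variance functions (Propositions 4 and 5).

## 2. Results

### Notation

Put $T_\delta=\{\sigma\ge1-\delta\}$ for $0<\delta\le1/2$, and $\rho_X=\sqrt{2(1-r)}$. The symbol $\asymp$ denotes two-sided bounds with positive constants.

For bounded nonnegative functions $F,G$ of $(s,t)$, write $F\simeq G$ if for every $\varepsilon>0$ there is $\delta>0$ such that
$$|F-G|\le\varepsilon G\quad\text{at all points of $T_\delta^2$ where }\min(F,G)\le\delta .$$
This implies $F\asymp G$ on some $T_\delta^2$. If $\sigma$ has a unique maximum point $t_0$, the usual assumption "$F\sim G$ as $s,t\to t_0$" implies $F\simeq G$.

A pseudometric is *$D$-doubling* if, for every $\eta>0$, each set of diameter at most $2\eta$ is covered by $D$ sets of diameter at most $\eta$. Rescaling, restriction and pull-back preserve $D$. A pseudometric comparable to a doubling one is doubling.

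Let $G$ be a centered Gaussian process on a set $S$. Call $\rho(s,t)=\|G_s-G_t\|_2$ a *Gaussian pseudometric*. For a weight $w:S\to(0,\infty)$ define
$$H(\rho,w;S)=\sup_{F\subset S\text{ finite}}\mathbb E\max_{t\in F}w(t)Y_t,\qquad Y_t=e^{G_t-\operatorname{Var}(G_t)/2},$$
with value $0$ on the empty set. This depends on $G$ only through $\rho$ (see Section 3). It is monotone and countably subadditive in $S$.

Regularly varying functions $\gamma$ of positive index at $0$ are taken to be continuous on $[0,\infty)$, with $\gamma(0)=0$ and $\gamma(x)/x^c$ increasing for some $c>0$. By Karamata's representation, an asymptotically equivalent version of this kind always exists.

**Condition (R).** The set $T\subset\mathbb R^d$ is compact and
$$1-r(s,t)\simeq\sum_{i=1}^m\gamma_i(|a_i(s-t)|).$$
Here the $a_i$ are arbitrary linear maps from $\mathbb R^d$ to Euclidean spaces, and $\gamma_i$ is regularly varying of index $\alpha_i\in(0,2]$.

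Under (R), let $\mathcal X$ be the product of the target spaces and put
$$q_i(u)=\gamma_i^{-1}(u^{-2}),\qquad A_ut=\big(a_it/q_i(u)\big)_i\in\mathcal X,$$
$$W(x)=\sum_i\big(\sqrt2\,\zeta_i(x_i)-|x_i|^{\alpha_i}\big).$$
The $\zeta_i$ are independent fractional Brownian fields with $\zeta_i(0)=0$ and $\mathbb E(\zeta_i(x)-\zeta_i(x'))^2=|x-x'|^{\alpha_i}$.

### Arbitrary variance

**Theorem 1.** *Suppose that $\rho_X$ is doubling on some $T_\delta$. Put $w_u=e^{-u^2(1-\sigma)}$. Let $N(u,y)$ be the largest number of points of $\{t\in T_\delta:u^2(1-\sigma(t))\le y\}$ with mutual $\rho_X$-distances greater than $1/u$.*

*(a) We have*
$$P(u)\sim\Psi(u)H(u\rho_X,w_u;T_\delta)\asymp\Psi(u)\int_0^\infty e^{-y}N(u,y)\,dy .$$

*(b) If another continuous centered Gaussian field has the same $\sigma$ and its correlation satisfies $1-r'\simeq1-r$, then its tail satisfies $P'(u)\sim P(u)$.*

*(c) Condition (R) implies the doubling hypothesis. Under (R) alone,*
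$$P(u)\sim\Psi(u)\,\mathbb E\sup_{t\in T}\exp\big\{W(A_ut)-u^2(1-\sigma(t))\big\}.$$

### The regularly varying model in every dimension

Assume (R). Suppose that $\sigma$ has its unique maximum at the interior point $0$ of $T$, and that
$$1-\sigma(t)\sim\sum_{j=1}^nv_j(|b_jt|),\qquad t\to0 .$$
Here $v_j$ is regularly varying of index $\beta_j>0$, and the $b_j$ are linear maps with trivial common kernel. Let $\mathcal Y$ be the product of their target spaces, and put
$$p_j(u)=v_j^{-1}(u^{-2}),\qquad B_ut=\big(b_jt/p_j(u)\big)_j,\qquad g(y)=\sum_j|y_j|^{\beta_j},$$
$$V_u=\{(A_ut,B_ut):t\in\mathbb R^d\},\quad U_u=B_u\mathbb R^d,\quad J(u)=\sqrt{\frac{\det(A_u^\top A_u+B_u^\top B_u)}{\det(B_u^\top B_u)}} .$$

Let $\mathrm{pr}:\mathcal X\times\mathcal Y\to\mathcal Y$ be the projection. Let $\mathcal F$ be the compact space of pairs of $d$-dimensional subspaces $V\subset\mathcal X\times\mathcal Y$ and $U\subset\mathcal Y$ with $\mathrm{pr}\,V\subset U$. For such a pair put
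$$V_0=V\cap\ker\mathrm{pr},\qquad V_1=V\ominus V_0,\qquad U_0=U\ominus\mathrm{pr}\,V,\qquad k=\dim V_0=\dim U_0,$$
where $\ominus$ denotes orthogonal complement. Let $j(V)>0$ be the Jacobian of $\mathrm{pr}:V_1\to\mathrm{pr}\,V$. Define
$$K(V,U)=\lim_{R\to\infty}\frac{j(V)}{R^k}\int_{U_0}\mathbb E\sup_{(x,y)\in Q_R+V_1}e^{W(x)-g(y+z)}\,dz, \tag{1}$$
where $Q_R$ is any cube of side $R$ in $V_0$. Zero-dimensional volumes and Jacobians equal $1$.

**Theorem 2.** *The limit (1) exists, does not depend on the cubes, and defines a continuous function $K:\mathcal F\to(0,\infty)$. Moreover,*
$$\boxed{P(u)\sim K(V_u,U_u)\,J(u)\,\Psi(u).}$$
*In particular, $P(u)\asymp J(u)\Psi(u)$ always.*

*Suppose in addition that every ratio of two of the functions $q_i,p_j$ has a limit in $[0,\infty]$. Then $(V_u,U_u)$ converges to some $(V,U)$, and $P(u)\sim K(V,U)J(u)\Psi(u)$.*

For $d=1$, $a_1=b_1=1$ and one term in each sum, $J=\sqrt{1+p^2/q^2}$. If $p/q\to\infty$, then $K\to2\Gamma(1+1/\beta)\mathcal H_\alpha$, where $\mathcal H_\alpha$ is Pickands' constant. If $p/q$ has a positive finite limit, $KJ$ tends to a two-sided Piterbarg constant. If $p/q\to0$, then $KJ\to1$. The six planar cases of [5] are the instances $d=m=n=2$ with scalar forms.

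### Subanalytic variance

"Subanalytic" always means globally subanalytic. This class contains all semialgebraic functions, and the restriction to a compact subanalytic set of any function analytic near that set. Call a function *tame* if it is a finite sum $\sum_l|\varphi_l|^{\alpha_l}$ with bounded subanalytic $\varphi_l$ and arbitrary real $\alpha_l>0$.

**Theorem 3.** *Let $T\subset\mathbb R^d$ be compact and subanalytic, with $\sigma\ge1/2$ on $T$. Suppose there are tame functions $f$ on $T$ and $\gamma$ on $T^2$, a bounded subanalytic map $\pi:T\to\mathbb R^m$, and $\theta_i>0$, such that:*

* *$1-\sigma\asymp f$ on $T$, and $1-\sigma=(1+o(1))f$ uniformly as $\sigma\to1$;*
* *$1-r\simeq\gamma$, and $1-r\asymp\gamma\asymp\sum_i|\pi_i(s)-\pi_i(t)|^{\theta_i}$ on $T^2$.*

*Then there are $C\in(0,\infty)$, $\lambda\ge0$ and an integer $k\ge0$ such that*
$$P(u)\sim Cu^\lambda(\log u)^k\Psi(u).$$
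*The exponents are determined by $N(u,1)\asymp u^\lambda(\log u)^k$.*

By Borell's inequality, $T$ may first be replaced by a compact subanalytic subset containing some $T_\delta$. The domain and the set of maximum points may be singular, and local stationarity is not assumed. The theorem applies to the model of [14] for all values of its parameters.

## 3. Uniform estimates for $H$

In this section $\rho$ is $D$-doubling, with $D\ge2$ and $\nu=\log_2D$. Constants depend only on $D$ unless stated otherwise. **They never depend on $w$ or $S$.** A set of diameter at most $L\eta$, with $L\ge1$, is covered by $DL^\nu$ sets of diameter at most $\eta$.

Put $Z_t=w(t)Y_t$ and $\kappa=e^{-\rho^2/8}$. A direct computation gives
$$\sqrt{Y_sY_t}=\kappa(s,t)\,e^{\widetilde G_{s,t}-\operatorname{Var}(\widetilde G_{s,t})/2},\qquad\widetilde G_{s,t}=\tfrac12(G_s+G_t). \tag{2}$$
Hence $\mathbb E\sqrt{Z_sZ_t}=\sqrt{w(s)w(t)}\,\kappa(s,t)$.

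**Change of base point.** Under the measure $Y_o\,d\mathbb P$, the process $Y_t/Y_o$ has the law that $\exp(G_t-G_o-\rho(o,t)^2/2)$ has under $\mathbb P$. So in the expectation of a positively $1$-homogeneous function of $Y$ we may assume $G_o=0$. In particular, $H$ depends on $G$ only through $\rho$. This standard device is used, for example, in [7].

**Local bounds.** Let $F\ni o$ be a finite set within distance $2$ of $o$, and let $\eta\le1$. Dudley's entropy bound and Gaussian concentration give
$$\mathbb Ee^{2\max_F|G_t-G_o|}\le C,\qquad\Big\|\max_{s,t\in F,\ \rho(s,t)\le\eta}|G_s-G_t|\Big\|_2\le C\sqrt\eta . \tag{3}$$
For these pairs, $|\rho(o,s)^2-\rho(o,t)^2|\le4\eta$. Changing the base point and applying Cauchy–Schwarz, we get
$$\mathbb E\max_FY_t\le C,\qquad\mathbb E\max_{s,t\in F,\ \rho(s,t)\le\eta}|Y_s-Y_t|\le C\sqrt\eta . \tag{4}$$
By covering, it follows that
$$H(\rho,w;S)\le C(1+\operatorname{diam}S)^\nu\sup_Sw . \tag{5}$$

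**Separated sets.** Let $N\subset S$ be finite and $\eta$-separated, with $\eta\le1$. A ball of radius $L\ge1$ contains at most $C(L/\eta)^\nu$ points of $N$. Since $2\sqrt{w(s)w(t)}\le w(s)+w(t)$, for every $c>0$ we have
$$\sum_{s,t\in N}\sqrt{w(s)w(t)}\,e^{-c\rho(s,t)^2}\le C_c\,\eta^{-\nu}\sum_Nw . \tag{6}$$
Also $\sum_NZ_t\le(\max_NZ)^{1/2}\sum_N\sqrt{Z_t}$. Taking expectations and using Cauchy–Schwarz, (2) and (6) gives $(\sum_Nw)^2\le C\eta^{-\nu}H(\rho,w;S)\sum_Nw$. Thus
$$\sum_Nw\le C\eta^{-\nu}H(\rho,w;S). \tag{7}$$

**Greedy nets.** Let $S$ be finite. Choose a point $o$ of largest weight and remove all points within distance $\eta$ of it. Call the removed set the *cell* of $o$, and repeat on the remaining points. The chosen points form a set $N_\eta$ with mutual distances greater than $\eta$. Each $t$ has a centre $t^*\in N_\eta$ with $\rho(t,t^*)\le\eta$ and $w(t^*)\ge w(t)$. We claim that
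$$H(\rho,w;S)\asymp\sum_{N_1}w,\qquad H(\rho,w;N_\eta)\ge(1-C\sqrt\eta)\,H(\rho,w;S). \tag{8}$$
The first relation follows from (4) and (7). For the second, observe that
$$\max_SZ-\max_{N_\eta}Z\le\max_tw(t)|Y_t-Y_{t^*}|.$$
Split the last maximum over the cells of $N_1$. By (4), its expectation is at most $C\sqrt\eta\sum_{N_1}w$, which proves (8).

Let $\operatorname{Pack}(E)$ be the largest number of points of $E$ with mutual distances greater than $1$. If $n(\tau)=\#\{o\in N_1:w(o)\ge\tau\}$, then $n(\tau)\le\operatorname{Pack}\{w\ge\tau\}\le Dn(\tau)$. Therefore
$$H(\rho,w;S)\asymp\int_0^\infty\operatorname{Pack}\{w\ge\tau\}\,d\tau . \tag{9}$$
The integrand is monotone, so (9) extends to infinite $S$ by taking suprema over finite subsets.

**Proposition 4 (stability).** *There are $C,c,\varepsilon_0>0$, depending only on $D$, with the following property. Let $\rho,\rho'$ be $D$-doubling Gaussian pseudometrics on $S$ with*
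$$\sup_{S\times S}\big|e^{-\rho^2/8}-e^{-\rho'^2/8}\big|\le\varepsilon\le\varepsilon_0 .$$
*Then $H(\rho,w;S)\le(1+C\varepsilon^c)H(\rho',w;S)$ for every weight $w$.*

The proof interpolates a smooth maximum, as in Chatterjee's proof of the Sudakov–Fernique inequality [2]. Continuity of Pickands constants for fields with stationary increments was studied in [6]. Here we need uniformity in $w$ and $S$.

*Proof.* We may assume that $S$ is finite and $\varepsilon>0$. Put $\eta=\varepsilon^{1/(8\nu+2)}$ and $p=\varepsilon^{-1/4}$, and let $N=N_\eta$ be the greedy net for $\rho$. For distinct points of $N$ and small $\varepsilon_0$,
$$\kappa'\le e^{-\eta^2/8}+\eta^{10}\le e^{-\eta^2/32}.$$
Thus $N$ is $\eta/2$-separated for $\rho'$.

Take independent processes $G,G'$ realising $\rho,\rho'$. Let $Z^\theta=(Z^\theta_t)_{t\in N}$ be the weighted exponential process built from $\sqrt{1-\theta}\,G+\sqrt\theta\,G'$. The corresponding pseudometric satisfies $\rho_\theta^2=(1-\theta)\rho^2+\theta\rho'^2$.

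Let $F(Z)=(\sum_NZ_t^p)^{1/p}$ and $\mu_t=(Z_t/F)^p$. In the variables $\log Z_t$, the first derivatives of $F$ are $F\mu_t$. The second derivatives are $F\,(p\mu_t\mathbf 1_{s=t}-(p-1)\mu_s\mu_t)$. Gaussian integration by parts, together with $\sum\mu_t=1$, gives
$$\frac d{d\theta}\mathbb EF(Z^\theta)=\frac{p-1}4\sum_{s,t\in N}(\rho'^2-\rho^2)(s,t)\,\mathbb E[F\mu_s\mu_t].$$
Now $F\mu_s\mu_t\le\min(Z_s,Z_t)\le\sqrt{Z_sZ_t}$, and
$$\int_0^1|\rho'^2-\rho^2|\,e^{-\rho_\theta^2/8}\,d\theta=8|\kappa-\kappa'|.$$
Moreover, $(1+x)^{1/p}\le1+x/p$ implies
$$\max Z\le F(Z)\le\max Z+p^{-1}\sum_{s,t}\sqrt{Z_sZ_t}.$$
Combining these estimates,
$$H(\rho,w;N)\le H(\rho',w;N)+\sum_{s,t\in N}\sqrt{w(s)w(t)}\,\big(p^{-1}\kappa'+2p|\kappa-\kappa'|\big)(s,t).$$
Use $|\kappa-\kappa'|\le\sqrt\varepsilon(\sqrt\kappa+\sqrt{\kappa'})$, then (6) for both pseudometrics and (7) for $\rho'$. The sum is at most
$$C\varepsilon^{1/4}\eta^{-2\nu}H(\rho',w;S)=C\sqrt\eta\,H(\rho',w;S).$$
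The second relation in (8) finishes the proof. ∎

**Proposition 5 (localisation).** *Let $x:S\to\mathbb R^k$ satisfy $|x(s)-x(t)|\le\Lambda(1+\rho(s,t))^\Lambda$. Let $Q_R\subset\mathbb R^k$ be an open cube of side $R\ge1$. Then*
$$H(\rho,w;S)\le\frac1{R^k}\int_{\mathbb R^k}H\big(\rho,w;x^{-1}(z+Q_R)\big)\,dz\le\Big(1+\frac CR\Big)H(\rho,w;S),$$
*where $C$ depends only on $D,\Lambda,k$.*

*Proof.* The integrands for finite subsets of $S$ form an increasing directed family of lower semicontinuous functions. Their supremum commutes with the integral, so we may assume $S$ finite.

Tile $\mathbb R^k$ by translates of $Q_R$, and shift the tiling uniformly at random, independently of $G$. Let $M_j$ be the maximum of $Z$ over the preimage of the $j$th tile. The middle expression equals $\mathbb E\sum_jM_j$, which gives the first inequality.

For $o\in N_1$, let $M(o)$ be the maximum of $Z$ over the cell of $o$. The image of a cell meets at most $C$ tiles. Suppose the overall maximum is attained at a point in cell $o'$ and tile $j'$. For any other occupied tile $j$, the value $M_j$ is attained in some cell $o$. Then $M_j\le\sqrt{M(o)M(o')}$, and the image of the union of the cells $o,o'$ is not contained in a single tile.

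For fixed $o,o'$, this last event is independent of $G$ and has probability at most $C(1+\rho(o,o'))^\Lambda/R$. Hence
$$\mathbb E\sum_jM_j-H(\rho,w;S)\le\frac CR\sum_{o,o'\in N_1}(1+\rho(o,o'))^\Lambda\,\mathbb E\sqrt{M(o)M(o')}.$$
For $s,t$ in the cells of $o,o'$ we have $\kappa(s,t)\le Ce^{-\rho(o,o')^2/16}$. Apply (2), move the base point of $\widetilde G$ to $(o,o')$, and use (3). This gives
$$\mathbb E\sqrt{M(o)M(o')}\le C\sqrt{w(o)w(o')}\,e^{-\rho(o,o')^2/16}.$$
Now (6) and (7) give the second inequality. ∎

## 4. Proof of Theorem 1

The following lemma is a case of Lifshits' theorem [11]. We include a proof.

**Lemma 6.** *If $M=\max_TX$, then $P(u)\sim\Psi(u)\,\mathbb Ee^{uM-u^2/2}$.*

*Proof.* By Ehrhard's inequality [8], $x\mapsto\Phi^{-1}(\mathbb P(M\le x))$ is concave, where $\Phi=1-\Psi$. So $M$ has the law of $\xi+h(\xi)$, where $\xi$ is standard normal and $x+h(x)$ is convex and nondecreasing. Since $\max\sigma=1$, we have $h\ge0$.

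By continuity, for each $\varepsilon>0$ the space $T$ is a union of finitely many sets, say $n$, on each of which $\mathbb E\sup X\le\varepsilon$. Borell's inequality gives $P(x+\varepsilon)\le ne^{-x^2/2}\le\Psi(x-\varepsilon)$ for large $x$. Thus $h(x)\to0$ as $x\to\infty$.

By convexity, $h$ is nonincreasing, and the Lipschitz constant of $uh$ on $[u/2,\infty)$ is at most $4h(u/4)\to0$. Therefore
$$\mathbb E\big[e^{u(\xi+h(\xi))-u^2/2};\ \xi\ge u/2\big]=\mathbb E\big[e^{uh(u+\xi)};\ \xi\ge-u/2\big]\sim e^{uh(u)} .$$
Since $\xi+h(\xi)\le h(0)+\xi^+$, the event $\xi<u/2$ contributes at most $e^{uh(0)}(e^{-u^2/2}+\Psi(u/2))\to0$.

Finally, define $x_u$ by $x_u+h(x_u)=u$. Then
$$P(u)=\Psi(x_u)\sim\Psi(u)e^{uh(x_u)}\sim\Psi(u)e^{uh(u)}.\qquad∎$$

**Part (a).** Let $\rho_0(s,t)=\|X(s)-X(t)\|_2$. Then
$$\mathbb Ee^{uM-u^2/2}=H\big(u\rho_0,e^{-u^2(1-\sigma^2)/2};T\big).$$
This functional, and those we compare it with, are at least $1$. So sets contributing $o(1)$ may be discarded. By Gaussian concentration, $T\setminus T_\delta$ contributes at most $\exp(Cu+u^2(1-\delta)^2/2-u^2/2)\to0$.

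On $T_\delta$,
$$\rho_0(s,t)^2=(\sigma(s)-\sigma(t))^2+\sigma(s)\sigma(t)\rho_X(s,t)^2 .$$
Thus $\rho_0\asymp\max(|\sigma(s)-\sigma(t)|,\rho_X)$, which is doubling.

Put $S_u=T_{u^{-3/2}}$. By (5), the set $T_\delta\setminus S_u$ contributes at most $Cu^Ce^{-\sqrt u/2}$, both to the functional above and to $H(u\rho_X,w_u;T_\delta)$. Uniformly on $S_u$, the ratio of the two weights tends to $1$, and
$$u^2\rho_0^2=(1+o(1))\,u^2\rho_X^2+O(1/u).$$
Proposition 4, applied in both directions, gives the asymptotic equivalence in (a). The order estimate is (9) with $\tau=e^{-y}$.

**Part (b).** The definition of $F\simeq G$ implies
$$\sup_{S_u\times S_u}\big|e^{-u^2F/4}-e^{-u^2G/4}\big|\to0. \tag{10}$$
Indeed, where $|F-G|\le\varepsilon G$ with $\varepsilon\le1/2$, the difference is at most $C\varepsilon$. Elsewhere both terms are at most $e^{-u^2\delta/4}$.

The two correlation pseudometrics are comparable on some $T_\delta$, so both are doubling there. Apply (a) to both fields, and then Proposition 4 on $S_u$.

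**Part (c).** On some $T_\delta$ we have $\rho_X^2\asymp\max_i\gamma_i(|a_i(s-t)|)$. The image under $a_i$ of a set of $\rho_X$-diameter at most $2\eta$ has diameter at most $\gamma_i^{-1}(C\eta^2)$. Divide each image into boundedly many pieces whose diameter is smaller by a fixed factor $L$. Since $\gamma_i(x/L)\le L^{-c}\gamma_i(x)$, the induced pieces have $\rho_X$-diameter at most $\eta$ when $L$ is large. So $\rho_X$ is doubling.

The same argument applies to the pseudometric of $W$,
$$\Delta(x,x')=\Big(2\sum_i|x_i-x_i'|^{\alpha_i}\Big)^{1/2}.$$
Hence $\rho_u(s,t)=\Delta(A_us,A_ut)$ is doubling, uniformly in $u$.

The monotone functions $x\mapsto e^{-u^2\gamma_i(q_i(u)x)/4}$ converge pointwise on $[0,\infty)$ to $e^{-x^{\alpha_i}/4}$. The limit is continuous and vanishes at infinity, so the convergence is uniform. Together with (10), this gives
$$\sup_{S_u\times S_u}\big|e^{-u^2\rho_X^2/8}-e^{-\rho_u^2/8}\big|\to0 .$$
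By Proposition 4, $H(u\rho_X,w_u;S_u)\sim H(\rho_u,w_u;S_u)$. The $\rho_u$-diameter of $T$ grows at most polynomially in $u$, so (5) gives $H(\rho_u,w_u;T\setminus S_u)\to0$. Finally, $H(\rho_u,w_u;T)$ is the expectation in (c). ∎

## 5. Proof of Theorem 2

Call $(V,U)\in\mathcal F$ *regular* if $k=0$. For a regular pair, (1) reads
$$K(V,U)=j(V)\,\mathbb E\sup_{(x,y)\in V}e^{W(x)-g(y)}.$$
Each $(V_u,U_u)$ is regular, and $j(V_u)=1/J(u)$.

**Step 1: the asymptotic formula.** Let $E_L=\{t:|B_ut|\le L\}$. For fixed $L$, these ellipsoids shrink to $0$ as $u\to\infty$, so they eventually lie in $T$. By regular variation, $u^2(1-\sigma(t))-g(B_ut)\to0$ uniformly on $E_L$.

Compactness and uniqueness of the maximum give $1-\sigma(t)\ge c\sum_jv_j(|b_jt|)$ on $T$. Also $u^2v_j(p_j(u)x)\ge x^c$ for $x\ge1$. Hence both $u^2(1-\sigma(t))$ on $T$ and $g(B_ut)$ on $\mathbb R^d$ are at least $c|B_ut|^c-C$.

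The pseudometric $\rho_u$ is translation invariant, and $E_{l+1}$ is covered by $Cl^d$ translates of $E_1$. So for either of the weights $w_u$ and $e^{-g(B_ut)}$, and integer $L$, the complement of $E_L$ contributes at most
$$C\sum_{l\ge L}l^de^{-cl^c}\,H(\rho_u,1;E_1).$$
The set $E_1$ itself contributes at least $cH(\rho_u,1;E_1)$. Let $u\to\infty$ and then $L\to\infty$. Theorem 1(c) gives
$$\frac{P(u)}{\Psi(u)}\sim\mathbb E\sup_{t\in\mathbb R^d}e^{W(A_ut)-g(B_ut)}=K(V_u,U_u)J(u).$$

**Step 2: existence and continuity of $K$.** Regular pairs are dense in $\mathcal F$. Indeed, take bases $(e_i)$ of $V_0$ and $(f_i)$ of $U_0$, and replace $e_i$ by $e_i+\varepsilon(0,f_i)$.

Let regular pairs $(V^n,U^n)$ converge to $(V,U)$. The singular value decomposition gives orthonormal bases $(e_i^n)$ of $V^n$ and $(f_i^n)$ of $U^n$ with
$$\mathrm{pr}\,e_i^n=s_i^nf_i^n,\qquad0<s_1^n\le\dots\le s_d^n\le1 .$$
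Pass to a subsequence along which these converge to $e_i,f_i,s_i$. Then $s_i=0$ exactly for $i\le k$. The first $k$ vectors of the limiting bases span $V_0$ and $U_0$, and $j(V)=\prod_{i>k}s_i$.

Write $\sum_it_ie_i^n=(A^nt,B^nt)$ and $t=(t',t'')\in\mathbb R^k\times\mathbb R^{d-k}$. For large $n$,
$$|A^nt|^2=\sum_i\big(1-(s_i^n)^2\big)t_i^2\ge|t'|^2/2 .$$
So Proposition 5 applies to the map $t\mapsto t'$ and the pseudometric $\Delta(A^ns,A^nt)$, with a constant independent of $n$.

Fix a cube $Q_R\subset\mathbb R^k\cong V_0$. In the integral of Proposition 5, translate each set $(z+Q_R)\times\mathbb R^{d-k}$ back by $z$, and substitute $\xi_i=s_i^nz_i$. Multiplying by $j(V^n)=\prod_is_i^n$, we obtain
$$K(V^n,U^n)\le\frac{\prod_{i>k}s_i^n}{R^k}\int_{\mathbb R^k}F_n(\xi)\,d\xi\le\Big(1+\frac CR\Big)K(V^n,U^n), \tag{11}$$
where
$$F_n(\xi)=\mathbb E\sup_{t\in Q_R\times\mathbb R^{d-k}}\exp\Big\{W(A^nt)-g\Big(B^nt+\sum_{i\le k}\xi_if_i^n\Big)\Big\}.$$

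For large $n$, the argument of $g$ has norm at least $c(|\xi|+|t''|)-1$. Also $\|A^n\|\le1$. By (5), for $l\in\mathbb Z^{d-k}$, the block $Q_R\times(l+[0,1]^{d-k})$ contributes at most $C_R\,e^{-c|\xi|^c-c|l|^c}$ to $F_n(\xi)$.

When $t$ is restricted to a bounded set, the expectation converges as $n\to\infty$. This is because $W$ and $g$ are continuous, and the supremum of $e^W$ over a compact set is integrable. By dominated convergence, the middle term of (11) tends to the expression under the limit in (1). Call that expression $I(Q_R)$. It is positive and finite, and
$$\limsup_nK(V^n,U^n)\le I(Q_R)\le(1+C/R)\liminf_nK(V^n,U^n),$$
with $C$ independent of the cube.

Letting $R\to\infty$ shows that the limit (1) exists, lies in $(0,\infty)$, is independent of the cubes, and equals $\lim_nK(V^n,U^n)$. Every subsequence of the original sequence has a further subsequence of the kind used above, so the whole sequence converges. Since regular pairs are dense, $K$ is continuous. By compactness it is bounded away from $0$ and $\infty$.

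**Step 3: comparable scales.** List the scalar rows of $A_u$ and $B_u$ as $\lambda_i(u)\ell_i$. Here the $\ell_i$ are fixed linear forms, and each $\lambda_i$ is the reciprocal of one of the scales $q,p$. Under the additional hypothesis, we can order the rows so that $\lambda_j/\lambda_i$ has a finite limit whenever $j>i$.

Let $I$ be the set of $i$ for which $\ell_i$ is not in the span of the earlier forms. Each other form is a fixed linear combination of earlier forms indexed by $I$. Hence $V_u$ is the graph, over the coordinates in $I$, of a matrix whose entries converge. So $V_u$ converges.

The same construction for the rows of $B_u$ alone gives a set $I'$ and shows that $U_u$ converges. It also gives, for some $c>0$,
$$J(u)\sim c\prod_{i\in I}\lambda_i(u)\Big/\prod_{i\in I'}\lambda_i(u). \tag{12}$$
Continuity of $K$ completes the proof. ∎

## 6. Proof of Theorem 3

Subanalytic sets are closed under Boolean operations and projections. They also admit definable choice: a subanalytic family of nonempty sets has a subanalytic selection [4]. We use two further published results.

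* **Comte–Lion–Rolin [3].** If $E\subset\mathbb R^p\times\mathbb R^m$ is subanalytic and its fibres $E_\omega$ have finite volume, then $\operatorname{vol}E_\omega$ is a polynomial in finitely many subanalytic functions of $\omega$ and logarithms of positive subanalytic functions of $\omega$.
* **Miller [13].** Let $\mathbb R_{\rm an}^{\mathbb R}$ be the structure generated by the subanalytic sets and all real power functions. A function of one variable definable in it is either eventually zero or asymptotic to $cu^\lambda$ with $c\ne0$.

**Lemma 7.** *For $E$ as above and $\omega(u)=(u^{c_1},\dots,u^{c_p})$ with real $c_i$, the function $\operatorname{vol}E_{\omega(u)}$ is either eventually zero or asymptotic to $Cu^\lambda(\log u)^k$, with $C>0$ and an integer $k\ge0$.*

*Proof.* Let $a(u)\sim cu^\lambda$ be positive and definable in $\mathbb R_{\rm an}^{\mathbb R}$. Then $\log a=\lambda\log u+\log(a/u^\lambda)$. The last term is definable for large $u$, since $a/u^\lambda$ stays in a compact subset of $(0,\infty)$. So the volume is a polynomial in $\log u$ with definable coefficients. By Miller's theorem, its nonzero terms have pairwise different orders of growth, and one of them dominates. ∎

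Write $f=\sum_j|\psi_j|^{\beta_j}$ and $\gamma=\sum_l|\varphi_l|^{\alpha_l}$, and put
$$x_u(t)=\big(u^{2/\theta_i}\pi_i(t)\big)_i,\qquad y_u(t)=\big(u^{2/\beta_j}\psi_j(t)\big)_j,\qquad\chi_u(s,t)=\big(u^{2/\alpha_l}\varphi_l(s,t)\big)_l .$$
Then $u^2f$ and $u^2\gamma$ are fixed continuous functions of $y_u$ and $\chi_u$, respectively. Collect the powers of $u$ appearing here into a vector $\omega(u)$. When $\omega$ is treated as a free parameter, all three maps are subanalytic jointly in $\omega$ and their arguments.

We have $u^2\rho_X^2\asymp\sum_i|x_{u,i}(s)-x_{u,i}(t)|^{\theta_i}$. As in Section 4, $\rho_X$ is doubling. Proposition 5 applies to $x_u$ and $u\rho_X$, uniformly in $u$. Put
$$H_u(S)=H(u\rho_X,w_u;S),\qquad S(u,L)=\big\{t:\max_j|y_{u,j}(t)|^{\beta_j}\le L\big\}=S(u/\sqrt L,1).$$
By Theorem 1(a), it suffices to find the asymptotics of $H_u(T)$.

**Step 1: order and truncation.** Let $n(u)=H(u\rho_X,1;S(u,1))\ge1$. Proposition 5 with $R=1$, the bound (5) and Lemma 7 give
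$$n(u)\asymp\operatorname{vol}\{z:(z+Q_1)\cap x_u(S(u,1))\ne\emptyset\}\asymp u^\lambda(\log u)^k$$
for some $\lambda,k$. Since $n\ge1$, we have $\lambda\ge0$. By (5), $n$ is bounded on bounded intervals. Hence $n(v)\le Cn(u)$ for $0<v\le u$.

By (9), $n(u)$ is comparable to the packing number of $S(u,1)$ at $\rho_X$-distance $1/u$. The set $\{u^2(1-\sigma)\le1\}$ lies between $S(Cu,1)$ and $S(u/C,1)$, so doubling gives $N(u,1)\asymp n(u)$. For $L\ge1$, doubling also gives
$$H(u\rho_X,1;S(u,L))\le CL^{\nu/2}n(u/\sqrt L)\le CL^{\nu/2}n(u).$$
We have $w_u\ge c$ on $S(u,1)$ and $w_u\le e^{-cL}$ off $S(u,L)$. Summing over the shells $S(u,l+1)\setminus S(u,l)$ yields, for integer $L$,
$$H_u(T)\asymp n(u),\qquad H_u\big(T\setminus S(u,L)\big)\le Cn(u)\sum_{l\ge L}l^{\nu/2}e^{-cl}. \tag{13}$$

**Step 2: reduction to bounded windows.** Fix a small $\varepsilon>0$. Below, the constants in $O(\varepsilon)$ are absolute. By (13) and Proposition 5, we can fix $L$ and $R$ so that, for large $u$,
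$$H_u(T)=(1+O(\varepsilon))\,R^{-m}\int_{\mathbb R^m}H_u(\Omega_{u,z})\,dz,\qquad\Omega_{u,z}=S(u,L)\cap x_u^{-1}(z+Q_R). \tag{14}$$
Call $\Omega_{u,z}$ a *window*. The following hold uniformly over nonempty windows.

* The $u\rho_X$-diameter is bounded, and so are $x_u-z$, $y_u$ and $\chi_u$.
* The value $H_u(\Omega_{u,z})$ is bounded away from $0$ and $\infty$.
* As $u\to\infty$, both $u^2(1-\sigma-f)$ and $u^2(1-r-\gamma)$ tend to $0$.

Partition the bounded range of $(x_u-z,y_u)$ into finitely many fixed boxes of diameter at most $\eta$. This partitions every window into a bounded number of labelled pieces. By definable choice, select a point in each nonempty piece, subanalytically in $(\omega,z)$.

As $\eta\to0$, the $u\rho_X$-diameters of the pieces, and the oscillations of $u^2f$ on them, tend to $0$ uniformly. Apply (4) on a bounded number of balls covering the window. It follows that we can fix $\eta$ so that, for large $u$, restricting any window to its selected points changes $H_u$ by a factor $1+O(\varepsilon)$.

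**Step 3: finitely many types.** On a set of fixed finite size, $H$ is a continuous function of the weights and the mutual distances. In our situation these range over a compact set, so the continuity is uniform.

Partition the ranges of $y_u$ and $\chi_u$ into finitely many fixed small boxes. Define the *type* of a nonempty window by recording:

* which pieces are nonempty;
* which box contains $y_u$ at each selected point;
* which box contains $\chi_u$ at each pair of selected points.

There are finitely many types $\tau$. The set $E^\tau$ of parameters $(\omega,z)$ of type $\tau$ is subanalytic and has bounded fibres.

If the boxes are small enough, uniform continuity and Step 2 give numbers $h_\tau>0$ such that $H_u(\Omega_{u,z})=(1+O(\varepsilon))h_\tau$ for all large $u$ and all windows of type $\tau$. Then (14) becomes
$$H_u(T)=(1+O(\varepsilon))\,R^{-m}\sum_\tau h_\tau\operatorname{vol}E^\tau_{\omega(u)} .$$
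By Lemma 7, this finite sum of nonnegative terms is asymptotic to $C_\varepsilon u^{\lambda'}(\log u)^{k'}$. By (13), $(\lambda',k')=(\lambda,k)$.

Thus the upper and lower limits of $H_u(T)/(u^\lambda(\log u)^k)$ are positive and finite, and their ratio is $1+O(\varepsilon)$. Since $\varepsilon$ is arbitrary, the limit exists. ∎

## 7. Three examples

**Forms in general position.** In Theorem 2, let $m=n=d$, $\gamma_i(x)=x^{\alpha_i}$ and $v_j(x)=x^{\beta_j}$. Suppose the $a_i,b_j$ are scalar forms, any $d$ of which are linearly independent. By (12), $P(u)\sim Cu^\lambda\Psi(u)$, where
$$\lambda=\Big(\text{sum of the $d$ largest of }\tfrac2{\alpha_1},\dots,\tfrac2{\alpha_d},\tfrac2{\beta_1},\dots,\tfrac2{\beta_d}\Big)-\sum_j\frac2{\beta_j}.$$
In the classical aligned case $a_i=b_i$, (12) gives instead $\lambda=\sum_i(2/\alpha_i-2/\beta_i)^+$.

**A singular set of maximum points.** Let $T=[0,1]^d$, $\sigma(t)=1-\frac12(t_1\cdots t_d)^\beta$ and $r(s,t)=\exp(-\sum_i|s_i-t_i|^\alpha)$. The sublevel sets of $t_1\cdots t_d$ are closed under decreasing the coordinates. Counting grid cubes of side $u^{-2/\alpha}$ therefore gives a face term and a volume term:
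$$N(u,1)\asymp u^{2(d-1)/\alpha}+u^{2d/\alpha-2/\beta}(\log u)^{d-1}.$$
By Theorem 3,
$$P(u)\sim C\,\Psi(u)\times\begin{cases}u^{2d/\alpha-2/\beta}(\log u)^{d-1},&\beta\ge\alpha,\\ u^{2(d-1)/\alpha},&\beta<\alpha.\end{cases}$$
So every nonnegative integer power of the logarithm occurs.

**A Cantor set.** Let $T$ be the middle-thirds Cantor set, $\sigma\equiv1$, and $1-r\simeq\gamma_1(|s-t|)$ as in (R). Put $F(x)=\mathbb E\sup_{t\in T}e^{W(xt)}$. By (9), $F(x)\asymp x^{\log2/\log3}$ for $x\ge1$. Subadditivity and translation invariance give $F(3x)\le2F(x)$.

Hence $2^{-n-y}F(3^{n+y})$ decreases, as $n\to\infty$, to a positive $1$-periodic function $\Theta(y)$. By Proposition 4 these functions are equicontinuous on $[0,1]$. So the convergence there is uniform and $\Theta$ is continuous. Theorem 1(c) gives
$$P(u)\sim\Theta\big(-\log_3q_1(u)\big)\,q_1(u)^{-\log2/\log3}\,\Psi(u).$$
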